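\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black]{hyperref}

\def\chil{\chi_{\ell}}
\def\ch{\mathrm{ch}}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{sparsitylem}{Sparsity Lemma}
\newtheorem*{degreelem}{Degree Lemma}
\newtheorem*{bonuslem}{Bonus Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A Short Proof for List-coloring the Squares of\\ Planar Graphs without 4-Cycles and 5-Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a planar graph $G$ of maximum degree $\Delta$ with no cycle of length 4
or 5. For $\Delta\ge32$, Cranston and Jaeger found a vertex ordering in which
each vertex is preceded by at most 3 of its neighbors in $G$ and at most
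$\Delta+2$ of its neighbors in $G^2$. We give a short proof of their theorem,
which needs only $\Delta\ge24$. The idea is to discharge on a set of vertices
where the construction of the ordering gets stuck, so that no reducible
configurations are needed. As consequences, $\chil(G^2)\le\Delta+3$ and
$\lambda_{2,1}(G)\le\Delta+8$ whenever $\Delta\ge24$.
\end{abstract}

\section{Introduction}

Two distinct vertices of a graph $G$ are adjacent in its \emph{square} $G^2$
when their distance in $G$ is at most two. (Other definitions are gathered in
the Appendix.) Much of the work on coloring squares goes back to a conjecture
from 1977.

\begin{conjecture}[Wegner~\cite{wegner}]
For a planar graph $G$ of maximum degree $\Delta$, the number $\chi(G^2)$ is at
most $7$ when $\Delta=3$, at most $\Delta+5$ when $4\le\Delta\le7$, and at most
$\lfloor3\Delta/2\rfloor+1$ when $\Delta\ge8$.
\end{conjecture}

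Havet et al.~\cite{havet} confirmed this asymptotically, and a recent
preprint~\cite{wegnerlarge} announces a proof for all sufficiently large
$\Delta$. Cranston's survey~\cite{survey} gives the history of the problem.

Once short cycles are forbidden, $\chi(G^2)$ comes close to the trivial lower
bound $\Delta+1$. For planar graphs with $\Delta$ sufficiently large, $\Delta+2$
colors suffice if the girth is at least 6 (Dvo\v{r}\'ak et al.~\cite{dvorak}),
if the girth is at least 5 (Bonamy, Cranston, and Postle~\cite{BCP}), if there
are no 4-cycles and no 5-cycles (Dong and Xu~\cite{dongxu}), and even if only
4-cycles are excluded (Choi, Cranston, and Pierron~\cite{CCP}).

Cranston and Jaeger~\cite{CJ} proved a different kind of result for planar
graphs without 4-cycles and 5-cycles: already when $\Delta\ge32$, the square can
be colored \emph{greedily} with $\Delta+3$ colors. Our purpose is to give a short
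proof of their theorem. The proof also lowers the threshold from 32 to 24.

\begin{mainthm}
Every planar graph $G$ with maximum degree $\Delta\ge24$ and with no cycle of
length 4 or 5 has a vertex ordering in which each vertex is preceded by at most
$3$ of its neighbors in $G$ and by at most $\Delta+2$ of its neighbors in $G^2$.
\end{mainthm}

Neither 3 nor $\Delta+2$ can be decreased. For the first, a construction is
given in~\cite{CJ}. For the second, join two vertices by $\Delta$ internally
disjoint paths of length 3. This graph is planar of girth 6, and its square has
minimum degree $\Delta+2$.

The next two corollaries are derived exactly as in~\cite{CJ}, where they appear
for $\Delta\ge32$. Zhu, Gu, Sheng, and L\"u~\cite{ZGSL} later obtained the bound
on $\chil(G^2)$ for $\Delta\ge26$, and the bound $\Delta+8$ for list
$L(2,1)$-labeling for $\Delta\ge27$.

\begin{cor}
Every graph $G$ as in the Main Theorem satisfies
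$\chil(G^2)\le\chi_p(G^2)\le\Delta+3$.
\end{cor}

Indeed, in each round Painter scans the listed vertices in order, and paints
each one that has no neighbor in $G^2$ already painted in that round. A vertex
is passed over at most once for each of its earlier neighbors in $G^2$.

\begin{cor}
Every graph $G$ as in the Main Theorem satisfies
$\lambda_{p,q}(G)\le(2q-1)\Delta+6p-2q-2$ for all integers $p\ge q\ge1$. For
$(p,q)=(2,1)$ this bound is $\Delta+8$.
\end{cor}

Here we label greedily, starting from 0. The predecessors of a vertex exclude at
most $3(2p-1)+(\Delta-1)(2q-1)$ labels, and this number is the stated bound.

The proof in~\cite{CJ} discharges on a minimal counterexample, and most of its
length is a case analysis that turns up reducible configurations. We instead fix
a maximal set $R$ in which no vertex can be placed last, and we measure all
degrees inside $R$. The vertices outside $R$ then act only as a source of charge.
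Every vertex of degree at least 4 can split its charge evenly, so 4-vertices and
5-vertices need no special treatment, and a single inequality (the Degree Lemma)
replaces all reducible configurations.

Several ingredients are borrowed. The set $R$ is a variant of the usual
obstruction to degeneracy, a subgraph of large minimum degree. Measuring degrees
in an induced subgraph is akin to the ghost vertex method of Bonamy, Bousquet,
and Hocquard~\cite{BBH}, which Hocquard, Kim, and Pierron~\cite{HKP} applied to
the degeneracy of squares. Splitting charge evenly and redirecting it within
triangles both occur in~\cite{CJ}.

\subsection{Reduction to a Core}

Put $D=\max(\Delta,24)$. Call a nonempty set $R\subseteq V(G)$ a \emph{core} if
each vertex of $R$ has at least 4 of its $G$-neighbors in $R$, or at least $D+3$
of its $G^2$-neighbors in $R$. We will prove the following.

\begin{theorem}
\label{nocore}
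A planar graph with no cycle of length 4 or 5 has no core.
\end{theorem}

To deduce the Main Theorem, build the ordering from back to front. The set of
unplaced vertices is never a core. So, while it is nonempty, it contains a vertex
with at most 3 unplaced neighbors in $G$ and at most $D+2$ unplaced neighbors in
$G^2$. Put this vertex in the last open position.

Planarity enters only through the following standard form of Euler's formula.
For a graph $F$ with $n$ vertices, $e$ edges, and $t$ triangles (3-cycles, facial
or not), let
\[
\rho(F)=4e-6n-3t.
\]

\begin{sparsitylem}
If $F$ is a nonempty planar graph with no cycle of length 4 or 5, then
$\rho(F)<0$.
\end{sparsitylem}

\begin{proof}
It is enough to show that $4e-3t\le6(n-1)$ when $F$ is connected. Both sides are
additive over blocks, and the inequality holds for $K_1$, $K_2$, and $K_3$. So
let $F$ be a 2-connected plane graph with $n\ge4$. Each of its $e-n+2$ faces is
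bounded by a cycle. At most $t$ of these faces have length 3, and the rest have
length at least 6. Thus $2e\ge6(e-n+2)-3t$, that is, $4e-3t\le6n-12$.
\end{proof}

From now on, let $G$ be a counterexample to Theorem~\ref{nocore}, let $R$ be a
maximal core, and let $H=G[R]$. Each vertex outside $R$ has at most 3 neighbors
in $R$, since otherwise we could add it to $R$. For $v\in R$, we write $d(v)$ and
$N(v)$ for the degree and neighborhood of $v$ \emph{in $H$}.

Because $G$ has no 4-cycle, each edge lies in at most one triangle of $G$. An
edge of $H$ is \emph{free} if it lies in no triangle of $H$. Let $f(v)$ be the
number of free edges at $v$.

A \emph{link} is a vertex outside $R$ that has two nonadjacent neighbors in $R$.
Form $G'$ from $H$ by adding all links, together with their edges to $R$. A
\emph{detour from} $v\in R$ is a path $vuw$ in which $u$ is a link and $w\in R$
is not adjacent to $v$. Let $s(v)$ be the number of detours from $v$.

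\begin{degreelem}
If $v\in R$ and $d(v)\le3$, then
\[
s(v)+\sum_{x\in N(v)}d(x)\ \ge\
\begin{cases}
D+5&\text{if $v$ lies on a triangle of $H$;}\\
D+3&\text{otherwise.}
\end{cases}
\]
\end{degreelem}

\begin{proof}
Since $R$ is a core, it contains at least $D+3$ neighbors of $v$ in $G^2$. Each
of them is reached from $v$ by a detour or by a path of length 1 or 2 in $H$, and
the left side counts these paths. If $vxy$ is a triangle of $H$, then $x$ and $y$
are each reached twice.
\end{proof}

Give a detour $vuw$ from $v$ weight $\frac12$ if its first edge $vu$ lies in a
triangle of $G'$, and weight 1 otherwise. The \emph{bonus} $b(v)$ is the total
weight of the detours from $v$; see Figure~\ref{fig:links}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[core/.style={circle,fill,inner sep=2pt},
                    lnk/.style={circle,draw,fill=white,inner sep=2pt}]
\node[lnk] (u1) at (0,1) {};
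\node[core,label=below:{$1$}] (a1) at (-0.7,0) {};
\node[core,label=below:{$1$}] (b1) at (0.7,0) {};
\draw (a1)--(u1)--(b1);

\node[lnk] (u2) at (4,1) {};
\node[core,label=below:{$2$}] (a2) at (3,0) {};
\node[core,label=below:{$2$}] (b2) at (4,0) {};
\node[core,label=below:{$2$}] (c2) at (5,0) {};
\draw (a2)--(u2)--(b2) (u2)--(c2);

\node[lnk] (u3) at (8.3,1) {};
\node[core,label=below:{$\frac12$}] (a3) at (7.3,0) {};
\node[core,label=below:{$\frac12$}] (b3) at (8.3,0) {};
\node[core,label=below:{$2$}] (c3) at (9.3,0) {};
\draw (a3)--(u3)--(b3)--(a3) (u3)--(c3);
\end{tikzpicture}
\caption{The three kinds of link (white), and what each adds to the bonuses of
its neighbors in $R$ (black).}
\label{fig:links}
\end{figure}

\begin{bonuslem}
(i) Every $v\in R$ has $b(v)\ge s(v)/2$ and $b(v)\ge s(v)-f(v)/2$.\\
(ii) We have $\rho(H)+\sum_{v\in R}b(v)=\rho(G')$.
\end{bonuslem}

\begin{proof}
(i) The first bound holds because every weight is at least $\frac12$. If a detour
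$vuw$ has weight $\frac12$, then the third neighbor $x$ of $u$ in $R$ is adjacent
to $v$. Now $vxu$ is the only triangle of $G$ containing $vx$. Hence $vx$ is
free, and it determines both $u$ and $w$. So at most $f(v)$ detours from $v$ have
weight $\frac12$.

(ii) Suppose a link $u$ has $k$ neighbors in $R$, and that these span $j$ edges.
As $k\le3$ and $G$ has no 4-cycle, $(k,j)$ is $(2,0)$, $(3,0)$, or $(3,1)$.
Adding $u$ increases $\rho$ by $4k-6-3j$, which is $2$, $6$, or $3$,
respectively. The detours through $u$ have the same total weight, namely $2$,
$6$, or $1+1+\frac12+\frac12$.
\end{proof}

\section{Proof of the Main Theorem by Discharging}

We now prove Theorem~\ref{nocore}; see~\cite{guide} for background on
discharging. Throughout this section, vertices, neighbors, degrees, and triangles
are those of $H$. Give each vertex $v$ and each triangle $T$ the initial charge
\[
\ch(v)=2d(v)-6+b(v),\qquad \ch(T)=-3.
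\]
These charges sum to $\rho(H)+\sum_v b(v)=\rho(G')$, which is negative by the
Sparsity Lemma. We reach a contradiction by moving charge so that every final
charge $\ch^*$ is nonnegative.

\subsection{Discharging Rules}

We apply three rules, in this order.

\begin{itemize}
\item[\textbf{R1}:] Each $4^+$-vertex $v$ sends $2-6/d(v)$ along each incident
edge. This charge goes to the other endpoint if the edge is free, and otherwise
to the triangle containing the edge.
\item[\textbf{R2}:] Each 3-vertex sends $\frac14$ to each 2-vertex joined to it
by a free edge.
\item[\textbf{R3}:] Each $3^-$-vertex on a triangle passes all of its current
charge, even if negative, to that triangle.
\end{itemize}

The triangle in R3 is unique, since triangles share no edges. The amount sent per
edge in R1 increases with the degree, and we use the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
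d(v)&4&5&6&12&24\\ \hline
2-6/d(v)&\frac12&\frac45&1&\frac32&\frac74
\end{array}
\]

\subsection{High-Degree Vertices and Triangles}

A $4^+$-vertex $v$ sends $2d(v)-6$ in all, so $\ch^*(v)\ge b(v)\ge0$. A
$3^-$-vertex on a triangle ends with charge 0, by R3.

Fix a triangle $T$, and let $a(z)$ be the charge that $T$ receives from its
vertex $z$. If $d(z)\ge4$, then $a(z)=2(2-6/d(z))\ge1$. Write $T=vxy$, where $v$
minimizes $a$, and $d(x)\ge d(y)$. We must show that
\begin{equation}
a(v)+a(x)+a(y)\ge3.
\label{goal}
\end{equation}
This holds if $a(v)\ge1$, so assume $a(v)<1$. In particular, $d(v)\in\{2,3\}$.

\smallskip
\textit{Case $d(v)=3$}: Let $w$ be the third neighbor of $v$. The only free edge
at $v$ is $vw$, so $a(v)\ge b(v)-\frac14\ge-\frac14$. Since $a(v)<1$ and
$b(v)\ge s(v)-\frac12$, we have $s(v)\le1$. Also $d(w)\le5$, for otherwise $v$
would receive at least 1 from $w$ and pass it to $T$. Now the Degree Lemma gives
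$d(x)+d(y)\ge D-1\ge23$. Hence $d(x)\ge12$, and so $a(x)\ge3$.

If $a(v)\ge0$ or $d(y)\ge4$, then $a(v)+a(y)\ge0$, and \eqref{goal} follows. So
assume $a(v)<0$ and $d(y)\le3$. The first of these forces $d(w)=2$ and, as
$b(v)\ge s(v)/2$, also $s(v)=0$. The Degree Lemma now gives
$d(x)\ge D+5-2-3\ge24$. Thus $a(x)\ge\frac72$ and $a(y)\ge a(v)\ge-\frac14$,
which proves~\eqref{goal}.

\smallskip
\textit{Case $d(v)=2$}: No edge at $v$ is free, so $b(v)=s(v)$ and $a(v)=s(v)-2$.
Hence $s(v)\le2$. By the Degree Lemma, $d(x)+d(y)\ge D+5-s(v)$. It follows that
$d(x)\ge12$, so again $a(x)\ge3$. Since $d(x)\le D$, it also follows that
$d(y)\ge5-s(v)$.

If $s(v)=2$, then $a(y)\ge a(v)=0$. If $s(v)=1$, then $d(y)\ge4$, so
$a(y)\ge1=-a(v)$. If $s(v)=0$ and $d(y)\ge6$, then $a(y)\ge2=-a(v)$. Each time
\eqref{goal} holds. What remains is $s(v)=0$ and $d(y)=5$. Here $d(x)=D$, so $T$
receives at least $-2+\frac72+\frac85>3$.

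\subsection{3-vertices}

Let $v$ be a 3-vertex on no triangle, so it starts with charge $b(v)\ge0$ and all
its edges are free. If $v$ has a $4^+$-neighbor, then it receives at least
$\frac12$ and sends at most $2(\frac14)$. Otherwise the Degree Lemma gives
$s(v)\ge18$, so $\ch^*(v)\ge9-\frac34>0$.

\subsection{\texorpdfstring{$2^-$-vertices}{Vertices of degree at most 2}}

Finally, let $v$ be a $2^-$-vertex on no triangle. Such a vertex sends no charge.
If it has no $12^+$-neighbor, then $s(v)\ge27-11d(v)$ by the Degree Lemma, so
\[
\ch^*(v)\ge2d(v)-6+\tfrac12\bigl(27-11d(v)\bigr)=\tfrac12\bigl(15-7d(v)\bigr)>0.
\]
So assume that $v$ has a $12^+$-neighbor $x$, which sends it at least $\frac32$.

\smallskip
\textit{Case $d(v)=1$}: The Degree Lemma gives $s(v)\ge3$. So
$b(v)\ge s(v)-\frac12\ge\frac52$, and $\ch^*(v)\ge-4+\frac52+\frac32=0$.

\smallskip
\textit{Case $d(v)=2$}: Let $y$ be the other neighbor of $v$. If $s(v)\ge1$ or
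$d(y)\ge4$, then $v$ gains at least $\frac12$ from its bonus or from $y$, so
$\ch^*(v)\ge-2+\frac32+\frac12=0$. Otherwise the Degree Lemma forces $d(x)=D$ and
$d(y)=3$. Now R1 and R2 give $\ch^*(v)\ge-2+\frac74+\frac14=0$.

\smallskip
Thus all final charges are nonnegative. This contradiction proves
Theorem~\ref{nocore}, and with it the Main Theorem. \hfill$\square$

\bigskip
We close with an algorithmic remark. By Theorem~\ref{nocore}, the back-to-front
procedure succeeds no matter which eligible vertex it picks at each step. To find
the ordering, it therefore suffices to maintain two counters for each vertex: its
numbers of unplaced neighbors in $G$ and in $G^2$. No embedding of $G$ is needed.

\section*{Appendix}

All graphs are finite and simple. A vertex of degree exactly $k$, at least $k$,
or at most $k$ is called a \emph{$k$-vertex}, \emph{$k^+$-vertex}, or
\emph{$k^-$-vertex}, and the same convention applies to neighbors. The
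\emph{girth} is the minimum length of a cycle.

We write $\chi(G)$ for the chromatic number. The \emph{list chromatic number}
$\chil(G)$ is the smallest $k$ for which $G$ can be properly colored from every
assignment of lists of $k$ colors to its vertices. In each round of the painting
game, Lister lists a nonempty set of unpainted vertices, and Painter paints an
independent subset of it. The \emph{paint number} $\chi_p(G)$ is the smallest $k$
for which Painter can ensure that no vertex is passed over $k$ times. Revealing
lists one color at a time shows that $\chil(G)\le\chi_p(G)$. Finally,
$\lambda_{p,q}(G)$ is the smallest $k$ for which the vertices can be labeled from
$\{0,\ldots,k\}$ so that labels differ by at least $p$ at distance one and by at
least $q$ at distance two.

\end{document}
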